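\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\title[Regularity of cylindrical singular sets: a short proof]
{A short proof of the regularity of cylindrical singular sets of mean curvature flow}
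\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun, Wang and Xue showed that, away from a set of dimension at most $k-1$, the $k$-cylindrical singularities of a mean curvature flow lie locally on a $k$-dimensional $C^{2,\alpha}$-submanifold. We give a short proof of their theorem, with the same range of $\alpha$ and the same bound on the set of singular times. Instead of expanding each rescaled flow about a model solution, we subtract the rescaled flows at two nearby singularities. Their difference is controlled by its stable modes, and a change of base point hardly affects these modes. The proof needs neither auxiliary spherical flows nor a normal form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cylindrical singularity of mean curvature flow may be isolated, as in a standard neckpinch, or it may belong to a continuum, as when a thin torus shrinks to a circle. Sun, Wang and Xue \cite{SWX25b} found that the rate at which the flow approaches the cylinder governs both the size and the regularity of the nearby singular set. The purpose of this paper is to give a simpler proof of their main theorem.

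We work in their setting. A mean curvature flow (MCF) $t\mapsto\bM(t)$ is a unit-regular, $n$-dimensional integral Brakke flow in $\R^{n+1}$ with finite entropy. Its rescaled mean curvature flow (RMCF) based at $p=(X_p,t_p)$ is
\[
\cM^p(\tau)=e^{\tau/2}\big(\bM(t_p-e^{-\tau})-X_p\big).
\]
Fix $1\le k\le n-1$. The point $p$ is a \textbf{$k$-cylindrical singularity} if, as $\tau\to\infty$, $\cM^p(\tau)$ converges locally smoothly, with multiplicity one, to a rotation of
\[
\cC=\cC_{n,k}:=S^{n-k}\big(\sqrt{2(n-k)}\big)\times\R^k .
\]
It is \textbf{degenerate} if the graphical function of $\cM^p(\tau)$ over this cylinder decays exponentially in $\tau$. We take this to mean decay in $L^2$ on compact sets. By Proposition \ref{prop:dich} and Lemma \ref{lem:graph}, it is equivalent to ask for decay in the Gaussian $L^2$-norm, or in $C^j$ on the balls $B_\tau$. Let $\cS_k(\bM)$ be the set of $k$-cylindrical singularities, let $\cS_k(\bM)_+$ be the set of degenerate ones, and put $\cS_k(\bM)_0:=\cS_k(\bM)\setminus\cS_k(\bM)_+$. We write $\dim_H$ for the Euclidean and $\dim_\cP$ for the parabolic Hausdorff dimension.

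\begin{theorem}[{Sun--Wang--Xue \cite[Theorem 1.1]{SWX25b}}]\label{thm:main}
For every mean curvature flow $\bM$ in $\R^{n+1}$ and every $1\le k\le n-1$, the following hold.
\begin{enumerate}
\item\label{it:1} $\dim_\cP\cS_k(\bM)_0\le k-1$. If $k=1$, each point of $\cS_k(\bM)_0$ is isolated in $\cS_k(\bM)$.
\item\label{it:2} $\cS_k(\bM)_+$ is a relatively closed subset of $\cS_k(\bM)$.
\item\label{it:3} If $0<\alpha<\min\{1,\frac2{n-k}\}$, each point of $\cS_k(\bM)_+$ has a neighborhood $U\subset\R^{n+1}\times\R$ such that $\cS_k(\bM)_+\cap U$ lies in a $k$-dimensional $C^{2,\alpha}$-submanifold properly embedded in $U$.
\item\label{it:4} With $\mathfrak t(X,t):=t$, we have
\[
\dim_H\mathfrak t\big(\cS_k(\bM)_+\big)\le\frac{k}{3+\min\{1,\frac2{n-k}\}}\,.
\]
\end{enumerate}
\end{theorem}

Beyond the basic theory of Brakke flows and of linear parabolic equations, we quote two results, both also used in \cite{SWX25b}. They are the quantitative uniqueness of cylindrical tangent flows (Theorem \ref{thm:CM}) and Whitney's extension theorem (Theorem \ref{thm:W}). No result of \cite{SX22,SWX25a,SWX25b} is used. We do not reprove the other theorems of those papers, such as the full asymptotic profile in \cite{SWX25b}, or the isolation of a nondegenerate singularity from singularities of other types in \cite{SWX25a}.

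\subsection{Earlier work on cylindrical singular sets}

White \cite{Whi97} stratified the singular set and bounded the dimension of each stratum. Colding and Minicozzi proved that cylindrical tangent flows are unique \cite{CM15}, and deduced that the $k$-cylindrical singularities lie in $k$-dimensional Lipschitz submanifolds \cite{CM16}. Second order regularity was obtained by Zaag \cite{Zaa06} for blow-up sets of semilinear heat equations, and by Figalli and Serra \cite{FS19} for the obstacle problem.

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. There, part \ref{it:1} rests on the normal form of Sun and Xue \cite{SX22} and on \cite{SWX25a}. For \ref{it:3} and \ref{it:4}, the curvature of the singular set is read from the term of order $e^{-\tau/2}$ in the RMCF. This term can be hidden by modes of the sphere factor, which decay only like $e^{-\tau/(n-k)}$. To remove them, Sun, Wang and Xue construct a family of ``low spherical flows'' by a fixed point argument. They then develop nonconcentration estimates, decay orders and pointwise expansions relative to this family, and select its best member at each singularity. The present proof dispenses with all of these steps.

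We keep several of their ideas: the decay order, the translations along the axis that enlarge the graphical region and detect nondegenerate directions, the choice of Whitney data, and the form of the location estimate. Other ingredients also have precedents. Pointwise nonconcentration estimates like Lemma \ref{lem:noncon}, and their use in three annulus lemmas, appear in work of Lotay, Schulze and Sz\'ekelyhidi \cite{LSS22}, Ghosh \cite{Gho25} and Sz\'ekelyhidi \cite{Sze26a}; the last of these also uses the power $3/2$ to obtain a subsolution. Our version is global and comes from an explicit polynomial. Decay of axial derivatives plays a role in \cite{Sze26b}, and cutoffs with negligible Gaussian error are used systematically by Bamler and Lai \cite{BL25}. Differences of two blow-up solutions of a semilinear heat equation were studied by Fermanian Kammerer and Zaag \cite{FKZ00}. Proposition \ref{prop:cone} is the usual cone condition of stable manifold theory; compare \cite{MZ98}. The covering argument in Section \ref{sec:S0} is a standard one, found in \cite{Sim96}.

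\subsection{Sketch of the proof}

We first blow up the Gaussian $L^2$-distance from $\cM^p(\tau)$ to the nearest rotation of $\cC$. Either this distance decays exponentially, or every blow-up is, modulo rotations, a quadratic Hermite polynomial $y^\top Ay-2\tr A$ on the axis, with $A\neq0$. In the second case the nearby $k$-cylindrical singularities lie close to $\ker A$. The matrix $A$ may depend on the scale, but this does not affect the dimension estimate. That is why \ref{it:1} and \ref{it:2} need no normal form.

Now let $u$ and $\bar u$ be the graphical functions of the RMCFs at two degenerate singularities a distance $r$ apart. Parts \ref{it:3} and \ref{it:4} follow from three observations.
\begin{itemize}
\item Differentiation along the axis kills the spherical modes, together with all their mutual interactions. We obtain $\nabla_yu\approx e^{-\tau/2}\nabla_y\psi$ for a polynomial $\psi$, without ever expanding $u$ itself.
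\item At time $\tau=-2\ln r$, the two graphs describe one hypersurface in two coordinate systems. Hence $\bar u-u\approx r(\psi(\cdot+b)-\psi)-J$, where $b$ is the rescaled displacement along the axis, and $J$ is the Jacobi field of the remaining translation, rotation and time shift. The right-hand side contains no stable mode.
\item The difference $\bar u-u$ almost solves the linearized equation and tends to zero as $\tau\to\infty$. It is therefore bounded by its stable part.
\end{itemize}
Together these force $J\approx r(\psi(\cdot+b)-\psi)$ and $\bar u\approx u$. Comparing coefficients gives the hypotheses of Whitney's theorem.

\subsection{Organization of the paper}

Section \ref{sec:pre} fixes notation and recalls standard facts. Section \ref{sec:noncon} proves the dichotomy above. Section \ref{sec:asymp} proves the first and third observations, and Section \ref{sec:data} combines them with the second. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

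\section{Preliminary}\label{sec:pre}

Throughout the paper,
\[
m:=n-k,\qquad \gamma:=\min\{1/2,\,1/m\},
\]
so the range of $\alpha$ in Theorem \ref{thm:main} is $(0,2\gamma)$. All flows have entropy at most a fixed number $\Lambda$. We write $X=(x,y)\in\R^{m+1}\times\R^k$. The parabolic distance is $d_\cP((X,t),(X',t'))=\max\{|X-X'|,|t-t'|^{1/2}\}$, and $P_r(p)$ denotes a closed ball for it. The notation $A\lesssim B$ means $A\le CB$. The constant $C$ may depend on $n$, $\Lambda$ and other data that have been fixed, but not on the time, point or sequence index that is varying.

\subsection{Brakke flows}\label{sec:brakke}

Let $\rho(X):=(4\pi)^{-n/2}e^{-|X|^2/4}$, and let $\cF[\Sigma]:=\int\rho\,d\Sigma$ be the Gaussian area of a Radon measure $\Sigma$. For $p=(X_p,t_p)$ and $t<t_p$, let $\rho_p(X,t):=(t_p-t)^{-n/2}\rho\big((X-X_p)/\sqrt{t_p-t}\big)$. We use the following facts; see \cite{Bra78,Hui90,Ilm94,Eck04,Whi05,SW20}.
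\begin{enumerate}[label={\normalfont(B\arabic*)}]
\item\label{B1} \emph{Weighted monotonicity.} Let $\Phi(X,t)\ge0$ be smooth, with $\Phi$ and its derivatives of polynomial growth in $X$. If $\pr_t\Phi-\tr_SD^2\Phi\le0$ for every hyperplane $S$, then $\int\Phi\rho_p\,d\bM(t)$ is nonincreasing for $t<t_p$. As $t\uparrow t_p$ it tends to $\Theta(p)\Phi(p)$, where the Gaussian density $\Theta(p)$ is at least $1$ on the support of the flow. In particular, $\cF$ is nonincreasing along a RMCF.
\item\label{B2} \emph{Compactness and regularity.} A sequence of flows has a subsequence converging to a unit-regular integral Brakke flow. The convergence is smooth wherever the limit is smooth with multiplicity one.
\item\label{B3} \emph{Volume growth.} Every time slice $\Sigma$ satisfies $\Sigma(B_R(X))\lesssim R^n$. Hence $\int_{|X|>R}e^{|X|^2/5}\rho\,d\Sigma\to0$ as $R\to\infty$, uniformly in $\Sigma$.
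\end{enumerate}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{it:const} A RMCF on an open time interval that is supported in $\cC$ and has $\cF<2\cF[\cC]$ is either $\cC$ at all times or zero at all times.
\item\label{it:spine} If MCFs $\bM_j$ converge to $\sqrt{-t}\,\cC$ for all $t<0$, and $z_j\in\cS_k(\bM_j)$ converge to $z$, then $z\in\{0\}\times\R^k\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mean curvature of an integral varifold is normal to it \cite{Bra78}. By the constancy theorem, almost every slice is therefore $\cC$ with a constant multiplicity, which is $0$ or $1$. This multiplicity is nonincreasing in time. At a time where it dropped, there would be points of density one with no smooth spacetime neighborhood, contrary to unit regularity.

(ii) By \ref{B1} and \ref{B3}, $1<\cF[\cC]\le\int_{\sqrt{-t}\,\cC}\rho_z(\cdot,t)$ for all $t<\min\{0,t_z\}$. Unless $z$ is as claimed, the integral tends to $0$ or $1$ as $t\uparrow\min\{0,t_z\}$.
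\end{proof}

Call $\Sigma$ \emph{$\eps$-close} to $\cC$ if in $B_{1/\eps}$ it is a multiplicity one normal graph over $\cC$, with $C^{\lfloor1/\eps\rfloor}$-norm at most $\eps$. The next theorem is due to Colding and Minicozzi \cite{CM15}, \cite[Theorem 0.5]{CM25}. It is also a special case of the stability of necks for Brakke flows in \cite{BL25}.

\begin{theorem}\label{thm:CM}
For each $\eps>0$ there is $\delta=\delta(n,\Lambda,\eps)>0$ with the following property. Suppose that a RMCF converges to a rotation of $\cC$ as $\tau\to\infty$, and is $\delta$-close to $\cC$ for $\tau\in[\tau_0,\tau_0+2]$. Then it is $\eps$-close to $\cC$ for all $\tau\ge\tau_0$.
\end{theorem}

For $p\in\cS_k(\bM)$, let $\cC_p$ be the limit of $\cM^p(\tau)$ and let $V_p$ be its axis. Closeness to $\cC_p$ on a fixed time interval persists when the base point is moved slightly. Hence
\begin{equation}\label{eq:unif}
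p_j\to p\ \text{ in }\cS_k(\bM),\quad\tau_j\to\infty\quad\Longrightarrow\quad\cM^{p_j}(\tau_j+\cdot)\to\cC_p\ \text{ locally smoothly.}
\end{equation}
In particular, $V_p$ depends continuously on $p\in\cS_k(\bM)$.

\subsection{Geometry of the cylinder}

For a $k$-dimensional subspace $V\subset\R^{n+1}$, put
\[
f_V(X):=\dist(X,V)^2-2m .
\]
Let $V_0:=\{0\}\times\R^k$ and $f:=f_{V_0}=|x|^2-2m$, so that $\cC=\{f=0\}$. For a linear map $\ell:\R^k\to\R^{m+1}$, let $O_\ell:=\exp\left[\begin{smallmatrix}0&\ell\\-\ell^\top&0\end{smallmatrix}\right]$ and $V_\ell:=O_\ell V_0$. The map $\ell\mapsto V_\ell$ is a chart of the Grassmannian near $V_0$, and
\begin{equation}\label{eq:rot}
f_{V_\ell}(X)=f(X)-2x\cdot\ell y+O(|\ell|^2|X|^2).
\end{equation}
Write $|V-V'|$ for the distance between the orthogonal projections onto $V$ and $V'$. The function $f_V-f_{V'}$ is a homogeneous quadratic form of this size, and no nonzero homogeneous form vanishes on an open piece of $\cC$. So if $\Sigma$ is close enough to a rotation of $\cC$, then
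\begin{equation}\label{eq:planes}
|V-V'|\lesssim\|f_V\|_{L^2(\Sigma\cap B_{2n})}+\|f_{V'}\|_{L^2(\Sigma\cap B_{2n})}.
\end{equation}

Points of $\cC$ are written $(\theta,y)$, with $|\theta|^2=2m$. From now on, the \emph{graph} of a function $u$ on a subset of $\cC$ means the set of points
\[
\Big(\sqrt{1+u(\theta,y)/2m}\;\theta,\ y\Big).
\]
Thus $f=u$ on the graph. If $h$ is the usual normal height, then $u=2\sqrt{2m}\,h+h^2$, so the notion of degeneracy is unchanged. A graphical RMCF satisfies
\begin{equation}\label{eq:RMCF}
\pr_\tau u=Lu+\cQ[u],\qquad L:=\Delta_\cC-\tfrac12y\cdot\nabla_y+1 .
\end{equation}
Here $\cQ[u]$ is a smooth function of $(u,\nabla u,\nabla^2u)$ that vanishes, with its first derivatives, at $0$. It has no explicit dependence on $y$ or $\tau$. Indeed, the unrescaled equation is invariant under translation in $y$ and $t$, and rescaling adds only the affine term $2m+u-\frac12y\cdot\nabla_yu$.

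We write $\|\cdot\|$ for the norm of $L^2(\cC,\rho)$, in which $L$ is self-adjoint. A basis of eigenfunctions of $-L$ is given by products of a spherical harmonic of degree $i$ and a Hermite polynomial of degree $j$, with eigenvalues
\[
\frac{i(i+m-1)}{2m}+\frac j2-1,\qquad i,j\ge0 .
\]
Let $\sigma(\cC)$ be the set of these numbers. Its least positive element is $\gamma$. The eigenspaces with nonpositive eigenvalue are
\[
\mathrm W_{-1}=\R,\qquad \mathrm W_{-1/2}=\{a\cdot\theta+b\cdot y\},\qquad \mathrm W_0=\{y^\top Ay-2\tr A+\theta\cdot\ell y\},
\]
where $A$ ranges over symmetric matrices. We denote the spectral projections of $-L$ by $\Pi_{<0}$, $\Pi_0$ and $\Pi_{>0}$. The functions $\theta\cdot\ell y$ are the \emph{rotation modes}, and $\varphi^\perp$ denotes the component of $\varphi$ orthogonal to them.

\section{Nonconcentration and decay order}\label{sec:noncon}

Define the $L^2$-distance to a cylinder, and its minimum over rotations, by
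\[
\bd_V(\Sigma)^2:=\int f_V^2\,\rho\,d\Sigma,\qquad\bd:=\bd_{V_0},\qquad E(\Sigma):=\min_V\bd_V(\Sigma),\qquad E_p(\tau):=E(\cM^p(\tau)).
\]

\subsection{A pointwise estimate}

\begin{lemma}\label{lem:noncon}
Every RMCF $\cM$ on $[0,\infty)$ satisfies
\begin{align}
\bd(\cM(\tau))&\le e^{3\tau}\,\bd(\cM(0))&&\text{for }\tau\ge0,\label{eq:L2}\\
|f(X)|&\lesssim e^{4\tau}\exp\big(\tfrac12e^{-\tau}|X|^2\big)\,\bd(\cM(0))&&\text{for }\tau\ge1,\ X\in\spt\cM(\tau).\label{eq:ptw}
\end{align}
\end{lemma}

\begin{proof}
Let $\bM$ be the corresponding MCF on $[-1,0)$, and let $w:=|x|^2+2mt$. For a hyperplane $S$ with unit normal $(\nu_x,\nu_y)$, write $\Box:=\pr_t-\tr_SD^2$. Then
\[
\Box w=-2|\nu_y|^2,\qquad|\nabla^Sw|^2=4|x|^2-4(x\cdot\nu_x)^2\ge4|x|^2|\nu_y|^2 .
\]
Let $G(w):=(w^2+\eps)^{\mu/2}$, where $\eps>0$ and $\mu\in\{3/2,2\}$. With $\kappa:=\mu(w^2+\eps)^{\mu/2-1}$, we have $G'=\kappa w$, $G''\ge\kappa/2$ and $\kappa w^2\le2G$. Therefore
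\[
\Box\,G(w)=G'\,\Box w-G''|\nabla^Sw|^2\le-2\kappa|\nu_y|^2\big(w+|x|^2\big).
\]
The right-hand side is nonpositive unless $|x|^2<m|t|$. In that case $|w|\ge|t|$, and it is at most $2\kappa|w|\le4G/|t|$. Hence $\Box\big(t^4G(w)\big)\le0$ for $t<0$, and \ref{B1} applies to $\Phi=t^4G(w)$. We apply it twice, letting $\eps\to0$ each time.

Taking $\mu=2$ and $p=(0,0)$ shows that $e^{-6\tau}\bd(\cM(\tau))^2$ is nonincreasing. This is \eqref{eq:L2}.

Next take $\mu=3/2$ and $p=(X_p,t_p)=(e^{-\tau/2}X,-e^{-\tau})$. Since $\frac12\le1+t_p\le1$,
\[
\rho_p(Y,-1)\lesssim\rho(Y-X_p)=e^{3|X_p|^2/4}\,\rho(Y)^{3/4}\,\rho(Y-4X_p)^{1/4}.
\]
By H\"older's inequality and the entropy bound,
\[
t_p^4\,|w(p)|^{3/2}\le\int|f|^{3/2}\rho_p(\cdot,-1)\,d\bM(-1)\lesssim e^{3|X_p|^2/4}\,\bd(\cM(0))^{3/2}.
\]
As $w(p)=e^{-\tau}f(X)$, this gives \eqref{eq:ptw}.
\end{proof}

\subsection{Blow-ups}

The next lemma linearizes $E$, and allows the base point to move.

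\begin{lemma}\label{lem:blow}
Let $\bM_j$ be MCFs whose RMCFs $\cM_j$ based at the origin converge locally smoothly to $\cC$ for $\tau\in(-1,\infty)$, with graphical functions $u_j$. Suppose that $\bd(\cM_j(0))\le\eps_j$, where $0<\eps_j\to0$. Then, along a subsequence, $u_j/\eps_j$ converges in $C^\infty_{\rm loc}(\cC\times(0,\infty))$ to
\[
\varphi(\tau)=\sum_{\sigma\in\sigma(\cC)}e^{-\sigma\tau}\varphi_\sigma,\qquad\text{where }\ -L\varphi_\sigma=\sigma\varphi_\sigma\ \text{ and }\ \sum_\sigma\|\varphi_\sigma\|^2\le1 .
\]
Suppose in addition that $z_j=(a_j,b_j,s_j)\in\R^{m+1}\times\R^k\times\R$ and $(a_j/\eps_j,\,b_j,\,s_j/\eps_j)\to(a,b,s)$. Then the RMCFs of $\bM_j$ based at $z_j$ satisfy
\[
E\big(\cM_j^{z_j}(\tau)\big)/\eps_j\to\|\tilde\varphi(\tau)^\perp\|\qquad\text{for each }\tau\ge2,
\]
where $\tilde\varphi(\theta,y,\tau):=\varphi(\theta,y+e^{\tau/2}b,\tau)-2e^{\tau/2}a\cdot\theta-2me^\tau s$.
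\end{lemma}

\begin{proof}
We may regard \eqref{eq:RMCF} as a linear equation for $u_j$ whose coefficients converge locally smoothly to those of $L$. By \eqref{eq:L2} and interior estimates, a subsequence of $u_j/\eps_j$ converges to a solution of $\pr_\tau\varphi=L\varphi$ with $\|\varphi(\tau)\|\le e^{3\tau}$. Testing against cut-off eigenfunctions gives the expansion, and letting $\tau\downarrow0$ gives the bound on the coefficients.

Fix $\tau\ge2$, and put $\kappa_j:=(1-s_je^\tau)^{1/2}\to1$. The slice $\Sigma_j:=\cM_j^{z_j}(\tau)$ is the image of $\cM_j(\tau-2\ln\kappa_j)$ under $X\mapsto X':=\kappa_jX-e^{\tau/2}(a_j,b_j)$, and
\[
f(X')=\kappa_j^2f(X)-2\kappa_je^{\tau/2}a_j\cdot x-2me^\tau s_j+e^\tau|a_j|^2 .
\]
Thus $\Sigma_j\to\cC$, and the restriction of $f/\eps_j$ to $\Sigma_j$ converges locally uniformly to $\tilde\varphi(\tau)$. By \eqref{eq:ptw} and $\frac12e^{-2}<\frac1{10}$, this restriction is bounded by $Ce^{|X'|^2/10}$, with $C$ independent of $j$. So \ref{B3} and \eqref{eq:rot} give
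\[
\bd_{V_{\ell_j}}(\Sigma_j)/\eps_j\to\|\tilde\varphi(\tau)-2\theta\cdot\ell y\|\qquad\text{whenever }\ell_j/\eps_j\to\ell .
\]
By \eqref{eq:planes}, a plane attaining $E(\Sigma_j)$ has the form $V_{\ell_j}$ with $\ell_j/\eps_j$ bounded. Minimizing over $\ell$ finishes the proof.
\end{proof}

Suppose that $p_j\to p$ in $\cS_k(\bM)$, $\tau_j\to\infty$, and $\eps_j:=E_{p_j}(\tau_j)>0$. By \eqref{eq:unif} and \eqref{eq:planes}, $\eps_j\to0$ and the minimizing planes tend to $V_p$. Let $\bM_j$ be obtained from $\bM$ by moving $p_j$ to the origin, dilating parabolically by $e^{\tau_j/2}$, and rotating a minimizing plane to $V_0$. Then Lemma \ref{lem:blow} applies. We call a resulting limit $\varphi$ a \textbf{blow-up along} $(p_j,\tau_j)$. Taking $z_j=0$ gives, along the subsequence,
\begin{equation}\label{eq:ratio}
E_{p_j}(\tau_j+\tau)/E_{p_j}(\tau_j)\to\|\varphi(\tau)^\perp\|\qquad\text{for }\tau\ge2 .
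\end{equation}

\begin{lemma}[Three annulus lemma]\label{lem:three}
Let $p_\circ\in\cS_k(\bM)$ and $\lambda\in\R\setminus\sigma(\cC)$. There are a neighborhood $U$ of $p_\circ$ and a time $\tau_0$ such that, for $p\in\cS_k(\bM)\cap U$ and $\tau\ge\tau_0$,
\[
E_p(\tau+2)>e^{-2\lambda}E_p(\tau)\quad\Longrightarrow\quad E_p(\tau+4)>e^{-2\lambda}E_p(\tau+2).
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $p_j\to p_\circ$ and $\tau_j\to\infty$. They have $E_{p_j}(\tau_j)>0$ by \eqref{eq:L2}. For a blow-up $\varphi$ along them, the function
\begin{equation}\label{eq:convex}
g(\tau):=\sum_\sigma e^{2(\lambda-\sigma)\tau}\|\varphi_\sigma^\perp\|^2
\end{equation}
satisfies $g(0)\le1\le g(2)$ and $g(4)\le g(2)$, by \eqref{eq:ratio}. This is impossible, since $g\not\equiv0$ and $\lambda\notin\sigma(\cC)$ make $g$ strictly convex.
\end{proof}

\subsection{Decay order}

\begin{proposition}\label{prop:dich}
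Let $p_\circ\in\cS_k(\bM)$ and $0<\lambda<\gamma$. There are a neighborhood $U$ of $p_\circ$ and a time $\tau_0$ such that the following hold for all $p\in\cS_k(\bM)\cap U$.
\begin{enumerate}
\item\label{it:nogrow} $E_p(\tau+2)\le e^{1/2}E_p(\tau)$ for $\tau\ge\tau_0$.
\item\label{it:fast} If $p$ is degenerate, then $E_p(\tau+2)\le e^{-2\lambda}E_p(\tau)$ for even integers $\tau\ge\tau_0$. Moreover, $\bd_{V_p}(\cM^p(\tau))\lesssim e^{-\lambda\tau}$ for all $\tau\ge\tau_0$, uniformly in $p$.
\item\label{it:slow} If $p$ is not degenerate, then $E_p(\tau)>0$ for all $\tau\ge\tau_0$. Every blow-up along $(p,\tau_j)$, with $\tau_j$ even integers, has the form
\[
\varphi=y^\top Ay-2\tr A+\theta\cdot\ell y\qquad\text{with }A\ne0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $U$ and an even $\tau_0$ so that Lemma \ref{lem:three} holds for both $-\frac14$ and $\lambda$. By \eqref{eq:unif}, we may also assume that \eqref{eq:planes} applies to the slices $\cM^p(\tau)$, $\tau\ge\tau_0$. If \ref{it:nogrow} failed at some time, $E_p$ would grow geometrically from then on. Since $E_p\to0$, this proves \ref{it:nogrow}.

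Put $e_i:=E_p(2i)$ and define the \textbf{decay order}
\[
\cN(p):=\lim_{i\to\infty}\tfrac12\ln(e_i/e_{i+1}).
\]
If some $e_i$ vanishes, then so do all later ones by \eqref{eq:L2}, and we set $\cN(p)=\infty$. Otherwise the limit exists, because by Lemma \ref{lem:three} the sequence cannot oscillate across a number outside $\sigma(\cC)$. It lies in $[0,\infty]$ because $e_i\to0$.

Suppose that $\cN(p)<\infty$, and let $\varphi$ be a blow-up at $p$ along even times. Form the function \eqref{eq:convex} with $\cN(p)$ in place of $\lambda$. By \eqref{eq:ratio}, $g(2)=g(4)=g(6)=1$. By convexity, $\varphi_\sigma^\perp$ vanishes for $\sigma\ne\cN(p)$, and it has norm one for $\sigma=\cN(p)$. In particular $\cN(p)\in\sigma(\cC)$. So there are two cases.

\smallskip\noindent\textbf{Case 1: $\cN(p)\ge\gamma$.}
We have $e_{i+1}\le e^{-2\lambda}e_i$ whenever $2i\ge\tau_0$, since otherwise Lemma \ref{lem:three} would give $\cN(p)\le\lambda$. Let $V^i$ be a plane attaining $e_i$. By \eqref{eq:L2}, and by \eqref{eq:planes} at time $2i+2$,
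\[
|V^i-V^{i+1}|\lesssim e_i\lesssim e^{-2\lambda i}.
\]
Thus $V^i$ converges at this rate to a plane $V$. Since $\bd_V$ is Lipschitz in $V$, \eqref{eq:L2} gives $\bd_V(\cM^p(\tau))\lesssim e^{-\lambda\tau}$. Hence $V=V_p$, the point $p$ is degenerate, and the conclusions of \ref{it:fast} hold.

\smallskip\noindent\textbf{Case 2: $\cN(p)=0$.}
Now $\varphi\in\mathrm W_0$ and $\varphi^\perp\ne0$, so the conclusions of \ref{it:slow} hold. It remains to see that $p$ is not degenerate. Suppose that it is. In the coordinates of the blow-up, write the axis of $\cC_p$ as $V_{\ell_j}$. The numbers $\eps_j=E_p(\tau_j)$ decay more slowly than any exponential in $\tau_j$, so $f_{V_{\ell_j}}=o(\eps_j)$ in $L^2(\cM_j(2)\cap B_{2n})$. By \eqref{eq:planes}, $|\ell_j|\lesssim\eps_j$. Dividing \eqref{eq:rot} by $\eps_j$, we find that $\varphi$ agrees with a rotation mode on $\cC\cap B_{2n}$. This contradicts $A\ne0$.
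\end{proof}

\section{Asymptotics at degenerate singularities}\label{sec:asymp}

In this section and the next, fix $p_\circ\in\cS_k(\bM)_+$ and exponents
\[
0<\alpha/2<\beta<\lambda<\gamma .
\]
Let $K:=\cS_k(\bM)_+\cap U$, where $U$ is a small neighborhood of $p_\circ$. For $p\in K$, choose $O_p\in\mathrm O(n+1)$ with $O_pV_0=V_p$. All constants, and the meaning of ``large $\tau$'', are independent of $p\in K$ and of the choice of $O_p$.

\subsection{Graphical radius}

\begin{lemma}\label{lem:graph}
For $p\in K$ and large $\tau$, the part of $O_p^{-1}\cM^p(\tau)$ in $\{|x|\le2n,\ |y|\le2\tau\}$ is the graph of a function $u_p(\tau)$. For each $l\ge0$, $\|u_p(\tau)\|_{C^l}\le C_l\,e^{-\lambda\tau}$ for large $\tau$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:dich}\ref{it:fast} with some $\lambda'\in(\lambda,\gamma)$, and then \eqref{eq:ptw} starting from time $\tau-4\ln\tau$. This gives
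\begin{equation}\label{eq:sup}
|f|\lesssim\tau^{18}e^{-\lambda'\tau}\qquad\text{on }\ \spt\big(O_p^{-1}\cM^p(\tau)\big)\cap B_{\tau^2}.
\end{equation}
Take any $p_j\in K$, $\tau_j\to\infty$ and $|y_j|\le3\tau_j$, and consider the RMCFs
\[
\cM_j(\tau):=O_{p_j}^{-1}\cM^{p_j}(\tau_j+\tau)-(0,e^{\tau/2}y_j),\qquad-\tau_j/2\le\tau\le3 .
\]
We claim that $\cM_j(0)\to\cC$ locally smoothly.

By \ref{B1} and \eqref{eq:unif}, we may assume that $\cF[\cC]\le\cF[\cM^p(\tau)]\le\frac54\cF[\cC]$ for $p\in K$ and large $\tau$. For $\tau\le-\tau_j/4$ the translations above tend to zero. So at those times
\[
\tfrac12\cF[\cC]\le\cF[\cM_j(\tau)]\le\tfrac32\cF[\cC].
\]
The upper bound persists by monotonicity. Let $T_j$ be the supremum of the times $\tau\le2$ at which the lower bound holds. Any subsequential limit of $\cM_j(T_j+\cdot)$ on $(-3,1)$ is supported in $\cC$ by \eqref{eq:sup}, and is nonzero at negative times. By Lemma \ref{lem:basic}\ref{it:const}, it equals $\cC$ on the whole interval. Hence $T_j=2$ for large $j$, and the claim follows from \ref{B2}.

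The claim shows that for large $\tau$ the flow is a graph over $\{|y|\le3\tau\}$, with uniform bounds on derivatives of any fixed order. Interpolating on unit balls between these bounds and \eqref{eq:sup} gives the estimate.
\end{proof}

Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put $v_p:=\chi(|y|-\tau)\,u_p$, a function on all of $\cC$. It satisfies the same $C^l$ bounds as $u_p$, and
\begin{equation}\label{eq:cut}
(\pr_\tau-L)v_p=\cQ[v_p]+\mathcal E_p,\qquad\|\mathcal E_p\|+\|\nabla\mathcal E_p\|\lesssim e^{-3\tau}.
\end{equation}
The last bound holds because $\mathcal E_p$ is bounded in $C^1$ and is supported in $\{|y|\ge\tau\}$.

\subsection{A linear differential inequality}

Axial derivatives of solutions and differences of solutions satisfy the same inequality.

\begin{lemma}\label{lem:lin}
Let $p,\bar p\in K$, $1\le i\le k$ and $|h|\le1$. Let $w(\tau)$ be either $e^{\tau/2}\pr_{y_i}v_p(\tau)$ or $v_{\bar p}(\tau+h)-v_p(\tau)$. Then, for large $\tau$,
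\begin{equation}\label{eq:lin}
g(\tau):=\|(\pr_\tau-L)w(\tau)\|\lesssim e^{-\beta\tau}\|w(\tau)\|+e^{-2\tau}.
\end{equation}
\end{lemma}

\begin{proof}
In the first case, differentiate \eqref{eq:cut}, using $\pr_{y_i}L=(L-\frac12)\pr_{y_i}$ and the fact that $\cQ$ does not depend on $y$. In the second case, subtract two copies of \eqref{eq:cut}. By Lemma \ref{lem:graph}, both cases give $g\lesssim e^{-\lambda\tau}\|w\|_{H^2}+e^{-2\tau}$, where $H^2$ is the Gaussian Sobolev space. The weighted Bochner formula and the spectral theorem give, for all $T>0$ and integers $N\ge1$,
\[
\|w\|_{H^2}\lesssim\|(2-L)w\|\le T\|w\|+T^{-N}\|(2-L)^{N+1}w\| .
\]
The last norm is at most $C_Ne^{\tau/2}$, by Lemma \ref{lem:graph}. Take $T=e^{(\lambda-\beta)\tau}$ and $N\ge3/(\lambda-\beta)$.
\end{proof}

In both cases $\|w(\tau)\|=o(e^{\tau/2})$. Solving for each eigenmode, and integrating the unstable ones from infinity, we obtain for large $\tau\le\tau'$
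\begin{equation}\label{eq:duh}
\begin{split}
\|\Pi_{<0}w(\tau)\|&\le\int_\tau^\infty e^{-(\xi-\tau)/2}g(\xi)\,d\xi,\\
\|\Pi_0w(\tau')-\Pi_0w(\tau)\|&\le\int_\tau^{\tau'}g(\xi)\,d\xi,\\
\|\Pi_{>0}w(\tau')\|&\le e^{-\gamma(\tau'-\tau)}\|\Pi_{>0}w(\tau)\|+\int_\tau^{\tau'}e^{-\gamma(\tau'-\xi)}g(\xi)\,d\xi .
\end{split}
\end{equation}

\begin{proposition}\label{prop:profile}
For each $p\in K$ there are a homogeneous quadratic polynomial $q_p:\R^k\to\R^{m+1}$ and a homogeneous cubic polynomial $c_p:\R^k\to\R$, with uniformly bounded coefficients, such that $\psi_p:=2\theta\cdot q_p(y)+(c_p-\Delta c_p)(y)$ satisfies
\[
\big\|\nabla_y\big(v_p(\tau)-e^{-\tau/2}\psi_p\big)\big\|\lesssim e^{-(1/2+\beta)\tau}\qquad\text{for large }\tau .
\]
\end{proposition}

\begin{proof}
Let $w=e^{\tau/2}\pr_{y_i}v_p$. The bound $\|w\|\lesssim e^{a\tau}$ holds for $a=\frac12-\lambda$. Whenever it holds for some $a\in[0,\frac12)$, \eqref{eq:lin} gives $g\lesssim e^{(a-\beta)\tau}$, and then \eqref{eq:duh} improves $a$ to $\max\{a-\beta/2,0\}$. After finitely many steps we reach $a=0$, so $g\lesssim e^{-\beta\tau}$. Since $\beta<\gamma$, \eqref{eq:duh} now yields $\phi_i\in\mathrm W_0$ with $\|\phi_i\|\lesssim1$ and $\|w(\tau)-\phi_i\|\lesssim e^{-\beta\tau}$.

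Passing to the limit in distributions gives $\pr_{y_j}\phi_i=\pr_{y_i}\phi_j$. Write $\phi_i=\theta\cdot\ell_iy+h_i-\Delta h_i$, where $h_i$ is a quadratic form in $y$. The symmetry implies that $\ell_iy=2\pr_iq_p$ and $h_i=\pr_ic_p$ for some $q_p$ and $c_p$ as stated. Thus $\phi_i=\pr_{y_i}\psi_p$.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $p,\bar p\in K$, $|h|\le1$ and $w(\tau)=v_{\bar p}(\tau+h)-v_p(\tau)$. Then, for large $\tau$,
\[
\|w(\tau)\|\lesssim\|\Pi_{>0}w(\tau)\|+e^{-2\tau}.
\]
\end{proposition}

\begin{proof}
Let $D:=\sup_{\tau'\ge\tau}\|w(\tau')\|$. Since $w\to0$, the neutral modes in \eqref{eq:duh} can also be integrated from infinity. Together with \eqref{eq:lin}, this gives
\[
D\le\|\Pi_{>0}w(\tau)\|+3\int_\tau^\infty g\le\|\Pi_{>0}w(\tau)\|+Ce^{-\beta\tau}D+Ce^{-2\tau}.
\]
For large $\tau$, the term containing $D$ is absorbed on the left.
\end{proof}

\section{Estimate of Whitney data}\label{sec:data}

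Let $p,\bar p\in K$ be distinct, and put $r:=d_\cP(p,\bar p)$. Use coordinates in which $p$ is the origin and $O_p$ is the identity, and write $\bar p=(\bar x,\bar y,\bar t)$. The axes vary continuously, so $V_{\bar p}=V_\ell$ for a small $\ell$, and we choose $O_{\bar p}=O_\ell$. Abbreviate $(q_p,c_p,\psi_p)$ to $(q,c,\psi)$, and $(q_{\bar p},\psi_{\bar p})$ to $(\bar q,\bar\psi)$.

\begin{lemma}\label{lem:loc}
If $U$ is small enough, then
\[
r^{-2}|\bar t|+r^{-1}|\bar x-q(\bar y)|+|\ell-Dq(\bar y)|+r|\bar q-q|\lesssim r^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Put
\[
(a,b,s):=(\bar x/r,\ \bar y/r,\ \bar t/r^2),\qquad\eta:=|a|+|s|+|\ell|,\qquad J:=2ms+2\theta\cdot(a+\ell y).
\]
Then $|b|\le1$, and every fixed norm of $J$ is comparable to $\eta$. By \eqref{eq:unif} and Lemma \ref{lem:basic}\ref{it:spine}, $\eta\to0$ as $p,\bar p\to p_\circ$. So we may assume that $r$ and $\eta$ are as small as we wish.

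\smallskip\noindent\textbf{Step 1 (Change of base point).}
Let $\tau:=-2\ln r$ and $\bar\tau:=\tau-\ln(1+s)$. Both $\cM^p(\tau)$ and $O_\ell^{-1}\cM^{\bar p}(\bar\tau)$ are copies of $\bM(-r^2)$. The map
\[
X'\mapsto X:=(a,b)+\sqrt{1+s}\;O_\ell X'
\]
takes the second to the first. Suppose that $1\le R\le\tau$ and that $\eta R$ is small. Let $X'=(x',y)$ be the point of the graph of $u_{\bar p}(\bar\tau)$ over $(\theta,y)$, where $|y|\le R$. Then
\[
X=X'+(0,b)+O(\eta R),\qquad f(X)=f(X')+s|x'|^2+2x'\cdot(a+\ell y)+O(\eta^2R^2).
\]
By Lemma \ref{lem:graph}, $x'=\theta+O(e^{-\lambda\tau})$ and $f(X)=u_p(\theta,y+b,\tau)+O(\eta Re^{-\lambda\tau})$. Hence
\begin{equation}\label{eq:change}
\big|u_{\bar p}(\theta,y,\bar\tau)-u_p(\theta,y+b,\tau)+J(\theta,y)\big|\lesssim R^2\eta\,(\eta+e^{-\lambda\tau})\qquad\text{for }|y|\le R .
\end{equation}
With $R=1$ this gives $\eta\lesssim e^{-\lambda\tau}+\eta^2$, so $\eta\lesssim e^{-\lambda\tau}=r^{2\lambda}$. We may therefore use \eqref{eq:change} with $R:=\tau^{2/3}$. For this choice $e^R=r^{-o(1)}$, while $e^{-R^2/10}$ is smaller than any power of $r$.

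\smallskip\noindent\textbf{Step 2 (The difference has almost no stable part).}
Let
\[
w:=v_{\bar p}(\bar\tau)-v_p(\tau),\qquad\Psi:=r\big(\psi(\theta,y+b)-\psi(\theta,y)\big)-J .
\]
On $\{|y|\le R\}$, \eqref{eq:change} says that
\[
w-\Psi=\int_0^1b\cdot\nabla_y\big(v_p(\tau)-r\psi\big)(\theta,y+\xi b)\,d\xi+O(R^2r^{2\lambda}\eta).
\]
On this region, translation by $\xi b$ changes the Gaussian weight by a factor at most $e^R$. By Proposition \ref{prop:profile}, the integral therefore has $L^2$-norm $\lesssim e^Rr^{1+2\beta}$ there. On $\{|y|>R\}$, both $w$ and $\Psi$ are $O(|y|^2)$, so their $L^2$-norms there are $\lesssim e^{-R^2/10}$. Since $\alpha<2\beta<2\lambda$, we conclude that
\[
\|w-\Psi\|\lesssim r^\alpha(r+\eta).
\]
Writing $\tilde c:=c-\Delta c$, we have
\begin{equation}\label{eq:Psi}
\Psi=2\theta\cdot\big(rq(b)-a\big)+2\theta\cdot\big(rDq(b)-\ell\big)y+\Big[r\big(\tilde c(y+b)-\tilde c(y)\big)-2ms\Big].
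\end{equation}
The bracket is a polynomial in $y$ of degree at most two. Hence $\Pi_{>0}\Psi=0$.

\smallskip\noindent\textbf{Step 3 (The difference is small).}
By Step 2 and Proposition \ref{prop:cone}, $\|w\|\lesssim\|w-\Psi\|+r^4$. So $\|w\|+\|\Psi\|\lesssim r^\alpha(r+\eta)$. Then $\eta\lesssim\|J\|\lesssim r+\|\Psi\|\lesssim r+r^\alpha\eta$, which gives $\eta\lesssim r$. Therefore
\begin{equation}\label{eq:small}
\|w\|+\|\Psi\|\lesssim r^{1+\alpha}.
\end{equation}

\smallskip\noindent\textbf{Step 4 (Comparing coefficients).}
By \eqref{eq:small}, every coefficient of the polynomial \eqref{eq:Psi} is $O(r^{1+\alpha})$. Its first two terms give the bounds on $\bar x-q(\bar y)$ and $\ell-Dq(\bar y)$.

The quadratic part of the bracket is $H(y):=r\,b\cdot\nabla c(y)$. Since $c$ is a homogeneous cubic, the constant term of the bracket is
\[
r\,c(b)-r\,\Delta c(b)-2ms=\tfrac13H(b)-\Delta H-2ms .
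\]
Both $H$ and this constant are $O(r^{1+\alpha})$. Hence $r^{-2}|\bar t|=|s|\lesssim r^{1+\alpha}$.

Finally, integration by parts gives $\|\Pi_0\pr_{y_i}w\|\lesssim\|w\|$. The functions $\pr_{y_i}\psi$ and $\pr_{y_i}\bar\psi$ lie in $\mathrm W_0$. So Proposition \ref{prop:profile}, applied at both points, and \eqref{eq:small} give
\[
\big\|\nabla_y\big(r\sqrt{1+s}\,\bar\psi-r\psi\big)\big\|\lesssim r^{1+\alpha}.
\]
It follows that $|\bar q-q|\lesssim r^\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The set $\cS_k(\bM)_0$}\label{sec:S0}

Parts \ref{it:1} and \ref{it:2} both follow from the next lemma, which uses only Sections \ref{sec:pre} and \ref{sec:noncon}.

\begin{lemma}\label{lem:S0}
Let $p\in\cS_k(\bM)_0$, and let $i_j\to\infty$ be integers. After passing to a subsequence, there is a subspace $Z\subset V_p$ with $\dim Z\le k-1$ such that the following hold for every choice of $p_j\in\cS_k(\bM)\cap P_{e^{-i_j}}(p)$.
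\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{it:a} Every limit point of $\big(e^{i_j}(X_{p_j}-X_p),\,e^{2i_j}(t_{p_j}-t_p)\big)$ lies in $Z\times\{0\}$.
\item\label{it:b} $p_j\in\cS_k(\bM)_0$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $V_p=V_0$. Take a blow-up $\varphi$ along $(p,2i_j)$, with flows $\bM_j$ and $\eps_j=E_p(2i_j)$, choosing the rotations to converge to the identity. By Proposition \ref{prop:dich}\ref{it:slow}, $\varphi=y^\top Ay-2\tr A+\theta\cdot\ell y$ with $A\ne0$. Put $Z:=\{0\}\times\ker A$.

Let $z_j=(a_j,b_j,s_j)$ be the point of $\bM_j$ corresponding to $p_j$. By Lemma \ref{lem:basic}\ref{it:spine}, $\eps_j':=\eps_j+|a_j|+|s_j|\to0$. Every subsequence has a further subsequence along which
\[
b_j\to b,\qquad(\eps_j,a_j,s_j)/\eps_j'\to(\kappa,a,s),\qquad\kappa+|a|+|s|=1 .
\]
Apply Lemma \ref{lem:blow} with $\eps_j'$ in place of $\eps_j$, so that the limit of the graphical functions is $\kappa\varphi$. For $\tau\ge2$ we get $E_{p_j}(2i_j+\tau)/\eps'_j\to\|\tilde\varphi(\tau)^\perp\|$, where
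\[
\tilde\varphi(\tau)=\kappa\varphi+e^{\tau/2}\big(2\kappa\,Ab\cdot y+(\kappa\ell b-2a)\cdot\theta\big)+e^\tau\big(\kappa\,b^\top Ab-2ms\big).
\]
By Proposition \ref{prop:dich}\ref{it:nogrow}, $\|\tilde\varphi(\tau)^\perp\|=O(e^{\tau/4})$ along even integers. So the coefficients of $e^{\tau/2}$ and $e^\tau$ vanish. If $\kappa=0$, this forces $a=0$ and $s=0$, which is impossible. Hence $\kappa>0$ and $Ab=0$, proving \ref{it:a}.

Moreover, $\tilde\varphi=\kappa\varphi$ is independent of $\tau$ and $\tilde\varphi^\perp\neq0$. So $E_{p_j}(2i_j+4)/E_{p_j}(2i_j+2)\to1$. By Proposition \ref{prop:dich}\ref{it:fast}, this proves \ref{it:b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:1} and \ref{it:2}]
Suppose that points $p_j\in\cS_k(\bM)\setminus\{p\}$ converge to $p\in\cS_k(\bM)_0$. Choose integers $i_j$ with $e^{-i_j-1}<d_\cP(p_j,p)\le e^{-i_j}$. By Lemma \ref{lem:S0}\ref{it:b}, the $p_j$ cannot all be degenerate. This proves \ref{it:2}. If $k=1$, then $Z=\{0\}$, and Lemma \ref{lem:S0}\ref{it:a} contradicts the choice of $i_j$. So in this case $p$ is isolated.

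For the dimension bound, fix an integer $l\ge1$. By Lemma \ref{lem:S0}\ref{it:a}, each $p\in\cS_k(\bM)_0$ has an integer $I(p)$ with the following property. For every $i\ge I(p)$, the set $\cS_k(\bM)\cap P_{e^{-i}}(p)$ lies within parabolic distance $e^{-i-l}$ of some $(k-1)$-plane through $p$ in the time slice of $p$.

Let $Y_I:=\{p\in\cS_k(\bM)_0:I(p)\le I\}$. For $p\in Y_I$ and $i\ge I$, we can then cover $Y_I\cap P_{e^{-i}}(p)$ by $C(n)e^{(k-1)l}$ parabolic balls of radius $e^{-i-l}$ with centers in $Y_I$. Iterating gives
\[
\dim_\cP Y_I\le k-1+l^{-1}\ln C(n).
\]
The same bound holds for the countable union $\cS_k(\bM)_0=\bigcup_IY_I$. Now let $l\to\infty$.
\end{proof}

\subsection{The set $\cS_k(\bM)_+$}

We use Whitney's extension theorem in the following form \cite[Chapter VI, Theorem 4]{Ste70}. The set $Y$ need not be closed, because the hypothesis allows the polynomials to be extended continuously to its closure.

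\begin{theorem}\label{thm:W}
Let $Y\subset\R^k$ and $0<\alpha<1$. Suppose that $T_y$, $y\in Y$, are polynomials of degree at most two such that, for all $y,y'\in Y$ and $j=0,1,2$,
\[
|D^jT_y(y)|\le C,\qquad|D^j(T_y-T_{y'})(y')|\le C|y-y'|^{2+\alpha-j}.
\]
Then there is $G\in C^{2,\alpha}(\R^k)$ whose second order Taylor polynomial at each $y\in Y$ is $T_y$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:3} and \ref{it:4}]
Fix $\alpha\in(0,2\gamma)$ and $p_\circ\in\cS_k(\bM)_+$, and let $K$ be as in Section \ref{sec:asymp}. To each $p\in K$ attach the quadric
\[
\Gamma_p:=\big\{X_p+O_p(q_p(z),z):z\in\R^k\big\}.
\]
It does not depend on the choice of $O_p$, because Proposition \ref{prop:profile} determines $q_p$ uniquely, and hence equivariantly under $\mathrm O(m+1)\times\mathrm O(k)$.

In the coordinates of Lemma \ref{lem:loc} we have $|\ell|\lesssim r$. So for $|z|\le2r$,
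\begin{equation}\label{eq:quadrics}
\begin{split}
X_{\bar p}+O_\ell(\bar q(z),z)&=\big(\bar x+\ell z+\bar q(z),\ \bar y+z\big)+O(r^3)\\
&=\big(q(\bar y+z),\ \bar y+z\big)+O(r^{2+\alpha}).
\end{split}
\end{equation}
Thus $\Gamma_{\bar p}\cap B_{2r}(X_{\bar p})$ lies within distance $Cr^{2+\alpha}$ of $\Gamma_p$.

Now fix coordinates with $V_{p_\circ}=V_0$, and write $p=(x_p,y_p,t_p)$. Shrink $U$ so that every $V_p$ is close to $V_0$. Near $X_p$, the quadric $\Gamma_p$ is then a graph $x=G_p(y)$ over a ball of fixed radius about $y_p$, with $|DG_p|\le1$ and $\|G_p\|_{C^3}\lesssim1$. After shrinking $U$ again, Lemma \ref{lem:loc} gives, for $p,\bar p\in K$ and $r=d_\cP(p,\bar p)$,
\begin{equation}\label{eq:time}
r/2\le|y_p-y_{\bar p}|\le r,\qquad|t_p-t_{\bar p}|\lesssim|y_p-y_{\bar p}|^{3+\alpha}.
\end{equation}
In particular, $p\mapsto y_p$ is injective on $K$.

Let $T_p$ be the second order Taylor polynomial of $G_p$ at $y_p$. By \eqref{eq:quadrics}, $|G_p-G_{\bar p}|\lesssim r^{2+\alpha}$ on $B_r(y_{\bar p})$. By Taylor's theorem, $T_p-T_{\bar p}$ satisfies the same bound. All norms on quadratic polynomials are equivalent, so scaling gives
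\[
|D^j(T_p-T_{\bar p})(y_{\bar p})|\lesssim r^{2+\alpha-j},\qquad j=0,1,2 .
\]
By this and \eqref{eq:time}, Theorem \ref{thm:W} applies to the components of $T_p$ and to the constant polynomials $t_p$. It produces $C^{2,\alpha}$ maps $G:\R^k\to\R^{m+1}$ and $g:\R^k\to\R$ with
\[
K\subset\big\{(G(y),y,g(y)):y\in\R^k\big\}.
\]
The intersection of this graph with $U$ is the submanifold required in \ref{it:3}.

By \eqref{eq:time}, $\mathfrak t(K)$ is the image of a bounded subset of $\R^k$ under a $(3+\alpha)$-H\"older map. For each small $\delta$, it is therefore covered by $C\delta^{-k}$ intervals of length $C\delta^{3+\alpha}$. Hence $\dim_H\mathfrak t(K)\le k/(3+\alpha)$. Countably many such sets $K$ cover $\cS_k(\bM)_+$, and letting $\alpha\uparrow2\gamma$ proves \ref{it:4}.
\end{proof}

\end{document}
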